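\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sol}{\mathrm{SOL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ld}{\operatorname{load}}
\newcommand{\cP}{\mathcal P}
\newcommand{\List}{\textup{\textsf{List}}}
\newcommand{\Spanner}{\textup{\textsf{Spanner}}}
\newcommand{\Explore}{\textup{\textsf{Explore}}}

\title{Optimal Near-Linear Estimation of Metric Steiner Forest\\ via Local Moat Growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

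\begin{document}
\maketitle

\begin{abstract}
We study how well the cost of a Steiner Forest with $k$ terminal pairs can be estimated when the underlying $n$-point metric is available only through distance queries. Mahabadi, Roghani, Tarnawski, and Vakilian obtained an $O(\log k)$-approximation in time $\tO(n^{3/2})$, and Mahabadi and Tarnawski reduced the time to $\tO(k)$. To our knowledge, no sublinear algorithm with a better ratio was known.

We give a $(2+\eps)$-approximation in time $k\cdot\poly(\log k,1/\eps)$. Both guarantees are essentially best possible: any approximation needs $\Omega(k)$ queries, and any fixed ratio below $2$ is known to need $k^{3/2-o(1)}$ queries, already for Steiner Tree. Our main tool is a near-linear time procedure that explores a single moat of the primal-dual algorithm.
\end{abstract}

\section{Introduction}

In the \emph{Steiner Forest} problem, one seeks the cheapest set of edges of a weighted graph that joins $s_j$ to $t_j$ for each of $k$ given pairs. The moat-growing algorithms of Agrawal, Klein, and Ravi~\cite{AKR95} and Goemans and Williamson~\cite{GW95} approximate it within a factor of $2$. In polynomial time, this factor was beaten only in 2025~\cite{AGHJM25,GT25}.

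We are interested in algorithms that inspect only a small part of the input. Such algorithms need the weights to form a metric~\cite{MRTV26a}, and they can only aim for the value of a solution, since producing even an approximate minimum spanning tree takes quadratically many queries~\cite{Ind99}.

\begin{definition}[Sublinear Metric Steiner Forest]
The input consists of pairs $(s_1,t_1),\dots,(s_k,t_k)$ in an $n$-point metric space $(V,w)$, and an oracle that returns $w(u,v)$ on query $(u,v)$. Let $\opt$ be the least weight of an edge set connecting every pair. An $\alpha$-approximation is a number $\sol$ with $\opt\le\sol\le\alpha\cdot\opt$.
\end{definition}

Mahabadi, Roghani, Tarnawski, and Vakilian~\cite{MRTV26a} introduced this problem. They gave an $O(\log k)$-approximation in time $\tO(n^{3/2})$ by a reduction to estimating the size of a maximal independent set (MIS). Faster MIS estimators brought the time down to $\tO(n^{4/3})$~\cite{KK26,MT26}. Mahabadi and Tarnawski~\cite{MT26} also reached time $\tO(k)$ by a reduction to minimum spanning trees. All of these algorithms have ratio $O(\log k)$.

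\paragraph{Our contribution.} We reduce the ratio to $2+\eps$ and keep the running time near-linear.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, there is a randomized algorithm that runs in time $k\cdot\poly(\log k,1/\eps)$ and, with high probability, outputs a $(2+\eps)$-approximation of the metric Steiner Forest cost. It queries only distances between terminals.
\end{theorem}

In particular, time $k\cdot\poly(\log k)$ suffices for ratio $2+o(1)$. No constant below $2$ can be achieved in near-linear time (Section~\ref{sec:tight}), so this determines the approximability of the problem in that regime. We count queries, arithmetic operations and random draws at unit cost. In our own bounds, $\tO(\cdot)$ hides factors $\poly(\log k,1/\eps)$. Their exponents are large, and we have not optimized them.

\subsection{Related Work}

\paragraph{Sublinear MST and Steiner Tree.}
Chazelle, Rubinfeld, and Trevisan~\cite{CRT05} estimate the weight of a minimum spanning tree (MST) by counting components of threshold graphs. Czumaj and Sohler~\cite{CS09} obtain a $(1+\eps)$-approximation in near-linear time for metrics, which yields ratio $2+\eps$ for Steiner Tree. Chen, Khanna, and Tan~\cite{CKT23} showed that beating $2$ for Steiner Tree is possible with subquadratically many queries, but not with near-linearly many. The right exponent is $3/2$~\cite{MRTV26b}.

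We use several ideas from this line of work. We count components by summing reciprocals of their sizes, as in~\cite{CRT05}. We represent terminals by an implicit sample that favors sparse neighborhoods, in the spirit of~\cite{CS09,MRTV26b}. We reject candidates by scanning for a witness in random order, as in~\cite{MT26}.

\paragraph{Timed moat growing.}
Moat growing with prescribed activity times appears in the work of Gupta, Kumar, P\'al, and Roughgarden~\cite{GKPR03}. We use the version of K\"onemann, Leonardi, Sch\"afer, and van Zwam~\cite{KLSZ08}, where a terminal is active for half the distance to its partner. They proved that this process is monotone and that its total growth determines $\opt$ within a factor of $2$. We need robust forms of both facts, and prove them below. Prolonging the growth slightly is also central to~\cite{AGHJM25,GT25}. Our cost function for paths resembles the length-plus-width potential of Gro{\ss} et al.~\cite{GGK18}.

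\subsection{Overview of our Algorithm}

The earlier estimators add up one lower bound on $\opt$ for each distance scale. The same part of the optimal forest can be counted at every scale, which loses a logarithmic factor even on a line~\cite{MRTV26a}. Moat growing avoids this loss, because ground covered by one moat is crossed for free by later ones. If $a(t)$ is the number of active moats at time $t$, then $2\int a(t)\,dt$ is a $2$-approximation. We would therefore like to estimate $a(t)$ by exploring the moats of a few sampled terminals.

\paragraph{Challenges in exploring a moat.}
A moat at time $t$ depends on what happened at all smaller scales, and a recursion that loses a polylogarithmic factor per scale is too slow. Moreover, as observed in~\cite{MRTV26a}, the number of points near a terminal is unrelated to what the optimum pays there. A moat may be surrounded by $\Omega(k)$ cheap pairs, of which a few form useful shortcuts. Finally, a moat can be reached by other moats growing towards it, so looking outward from it is not enough.

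\paragraph{Our approach.}
We do not simulate any one process exactly. Instead, we compute sets that lie between the moats of a \emph{lower} process and those of an \emph{upper} process. Both processes exist only in the analysis, and both are accurate enough for ratio $2+\eps$.

The lower process runs on paths obtained from the optimal forest. We give each terminal a \emph{mass}, and we choose the paths so that they pass only through points surrounded by substantial mass at every relevant scale. Such points are always near a randomly sampled \emph{landmark}. The algorithm may thus disregard everything that is far from the landmarks.

The upper process runs on the whole metric, but a few terminals, called \emph{hubs}, stay active for longer. Every region that is expensive to search contains a hub. The algorithm may thus give up on such regions. If the region is small, it contracts the region. If a hub in the region would reach the moat being explored, it stops, since few moats contain a hub.

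What remains has polylogarithmically many landmarks per neighborhood at each scale. It has a spanner of near-linear size that we can build from the top down. We run moat growing on this spanner directly, which handles all smaller scales at once. To decide where to look next, we attach an artificial active vertex to the explored part and test whether it reaches the moat in time.

\section{From Steiner Forest to Counting Moats}\label{sec:reduction}

This section derives Theorem~\ref{thm:main} from an estimator for moat growth, Theorem~\ref{thm:estimate}, which is constructed in Section~\ref{sec:local}. We assume $\eps\le1/100$ and prove the ratio $2+40\eps$; rescaling $\eps$ gives the theorem.

\paragraph{Notation.}
Let $T$ be the set of $N=2k$ terminals, where a point occurring several times is represented by separate copies. The \emph{match} $m(x)$ of $x\in T$ is the other terminal of its pair. For a function on $T$ such as the mass $\mu$ below, $\mu(Z)$ denotes its sum over $Z$.

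\paragraph{Preprocessing.}
Compute $\max_x w(x,m(x))$. If it is zero, output $0$. Otherwise rescale so that it equals $N/\eps$. Then
\begin{equation}\label{eq:opt}
N/\eps\le\opt\le N^2/\eps .
\end{equation}
We work with the metric $d$ on $T$ given by $d(x,z)=w(x,z)+1$ for $x\ne z$. Write $B(x,s)=\{z\in T:d(x,z)\le s\}$. There are at most $N^2$ distinct balls, and $T$ is one of them.

Let $\tau_i=(1+\eps)^i/2$ for integers $i$. The \emph{lifetime} $r(x)$ of a terminal is the least $\tau_i$ with $\tau_i\ge d(x,m(x))/2$. Thus $1/2\le r(x)\le N/\eps$. Let $\tau_I$ be the largest lifetime, and let $A_t=\{x\in T:r(x)\ge t\}$. A \emph{scale} is an integer power of $4$ in $[\eps^4,N/\eps]$. Put
\[
L=\lceil3\log_2(N/\eps)\rceil,\qquad \delta=\eps/L .
\]
There are at most $L$ scales. Also $I+1\le L/\eps$, $L\le N/\eps$, and $e^L\ge(N/\eps)^4$.

\paragraph{Moat growing.}
Consider any finite graph with nonnegative edge lengths $\ell$ and nonnegative vertex lifetimes. Each vertex $x$ has a radius $y_x(t)$, with $y_x(0)=0$. An edge $xz$ is \emph{tight} at time $t$ if $y_x(t)+y_z(t)\ge\ell(xz)$. The \emph{moats} are the connected components of the graph of tight edges. A moat is \emph{active} at time $t$ if it contains a vertex of lifetime at least $t$. The radii of all vertices in active moats increase at unit speed, and the other radii stay fixed.

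Moats only merge, so the number $a(t)$ of active moats is non-increasing. The \emph{value} of the process is $\int_0^\infty a(t)\,dt$. We write $\Phi(r')$ for the value on the complete graph $(T,d)$ with lifetimes $r'$.

\paragraph{Mass and density.}
Fix an order $\prec$ on $T$ in which lifetimes are non-increasing. The \emph{mass} of $x$ is
\[
\mu(x)=\min\Big\{r(x),\ \min_{z\prec x}d(x,z)\Big\},
\]
where an empty minimum is infinite. This is a capped version of the price that $x$ pays in the greedy online Steiner Tree algorithm~\cite{IW91}. We call $x$ \emph{$s$-dense} if $\mu(B(x,s))\ge\delta s$.

\begin{lemma}\label{lem:upper}
If $r^+(x)\ge r(x)$ for all $x\in T$, then $\opt\le2\Phi(r^+)$.
\end{lemma}

A \emph{path} $P$ is a nonempty sequence of distinct terminals. Let $d(P)$ be its length and $r_{\max}(P)$ its largest lifetime.

\begin{lemma}\label{lem:lower}
There is a partition $\cP$ of $T$ into paths with the following properties.
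\begin{enumerate}[label=(\alph*)]
\item Every terminal on a path $P\in\cP$ is $s$-dense for every scale $s\le r_{\max}(P)$.
\item Moat growing on the disjoint union of these paths, with edge lengths $(1+\eps)d$ and lifetimes $r$, has a value $\Phi^-$ satisfying $2\Phi^-\le(2+19\eps)\opt$.
\end{enumerate}
\end{lemma}

Fix such a partition. The process in (b) is the \emph{lower process}, and $a^-(t)$ denotes its number of active moats.

\begin{theorem}\label{thm:estimate}
There is an algorithm that runs in time $\tO(N)$ and, with probability at least $0.9$, returns a number $\widehat S$ such that, for some lifetimes $r^+\ge r$,
\[
(1-3\eps)\,\Phi(r^+)-2\eps\,\opt\ \le\ \widehat S\ \le\ (1+\eps)\,\Phi^- .
\]
\end{theorem}

These three statements imply the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, a successful run satisfies
\[
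(1-7\eps)\opt\le2\widehat S\le(1+\eps)(2+19\eps)\opt .
\]
Hence $\sol=2\widehat S/(1-7\eps)$ lies between $\opt$ and $(2+40\eps)\opt$. The median of $O(\log N)$ independent runs lies in this range with probability $1-1/\poly(N)$.
\end{proof}

We now prove the two lemmas. The first is the usual primal-dual argument~\cite{AKR95,GW95,KLSZ08}.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Perform the merges one at a time, and record for each the edge that caused it. This gives a forest $F$ in which every moat spans a subtree. The terminals $x$ and $m(x)$ share a moat from time $d(x,m(x))/2$ on, and both live at least that long. So $F$ connects all pairs, and any moat that separates a pair is active.

Let $F'$ be the union of the paths of $F$ between matched terminals. Then $\opt\le d(F')$. An edge $xz\in F'$ joins different moats until $y_x+y_z=d(x,z)$. Therefore
\[
d(F')=\int_0^\infty\sum_{M\text{ active at time }t}\deg_{F'}(M)\,dt,
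\]
where $\deg_{F'}(M)$ counts the edges of $F'$ leaving $M$. Contracting the moats at time $t$ turns $F'$ into a forest, whose non-isolated nodes have average degree at most $2$. A moat of degree $1$ separates a pair, so every non-isolated inactive moat has degree at least $2$. Hence the integrand is at most $2a(t)$.
\end{proof}

For Lemma~\ref{lem:lower}, we first find cheap paths and then repair their density. Define $\cost(P)=d(P)+2r_{\max}(P)$.

\begin{lemma}[Paths from the optimum]\label{lem:paths}
There is a partition $\cP_0$ of $T$ into paths of total cost at most $(2+4\eps)\opt\le3\,\opt$.
\end{lemma}
\begin{proof}
Let $Q$ be a component of an optimal forest that contains terminals. Choose a terminal $x$ in $Q$ maximizing $\rho=w(x,m(x))$. There is a walk from $x$ to $m(x)$ that traverses the tree path between them once and every other edge of $Q$ twice. Its $w$-length is at most $2w(Q)-\rho$. Listing the terminals in order of first visit gives a path $P$ with
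\[
d(P)\le2w(Q)-\rho+|P|-1,\qquad 2r_{\max}(P)\le(1+\eps)(\rho+1).
\]
Thus $\cost(P)\le(1+\eps)(2w(Q)+|P|)$. Sum over $Q$ and use $N\le\eps\,\opt$.
\end{proof}

\paragraph{Roots and ancestors.}
Call $x$ a \emph{root} if $\mu(x)=r(x)$. For every other terminal $x$, choose a \emph{parent} $z\prec x$ with $d(x,z)=\mu(x)$. Following parents from $x$ leads to a root, called the root of $x$. The terminals on the way, including $x$ and the root, are the \emph{ancestors} of $x$. They all have lifetime at least $r(x)$.

\begin{lemma}[Mass of ancestors]\label{lem:anc}
Let $o$ be the root of $x$. Suppose that $s\le r(o)$, or that some ancestor of $x$ lies outside $B(x,s)$. Then the ancestors of $x$ in $B(x,s)$ have total mass at least $s$.
\end{lemma}
\begin{proof}
If $z$ is the first ancestor outside the ball, the ancestors visited before it have total mass at least $d(x,z)>s$. If there is no such $z$, the ball contains $o$, and $\mu(o)=r(o)\ge s$.
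\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $J$ be the set of terminals that violate (a) in $\cP_0$, and let $J^*$ be the set of all their ancestors. We first bound $\mu(J^*)$.

Fix $P\in\cP_0$ and a scale $s\le r_{\max}(P)$. Cut $P$ into at most $2d(P)/s+1\le2\cost(P)/s$ pieces of diameter less than $s/2$. Suppose a piece contains a terminal $x$ that is not $s$-dense. For each $z$ in that piece, $B(z,s/2)\subseteq B(x,s)$ has mass less than $\delta s\le s/2$. By Lemma~\ref{lem:anc}, all ancestors of $z$ lie in $B(x,s)$. So the ancestors of the entire piece have mass less than $\delta s$. Summing over pieces, paths and scales gives
\[
\mu(J^*)\le2\delta L\cdot3\,\opt=6\eps\,\opt .
\]

Delete $J$ from the paths of $\cP_0$. This increases neither $d(P)$ nor $r_{\max}(P)$, and the surviving paths satisfy (a).

Next, for each root $o\in J^*$, let $Q_o$ consist of the members of $J^*$ with root $o$. The parent edges form a tree on $Q_o$ of length $\mu(Q_o)-r(o)$. Listing $J\cap Q_o$ in depth-first order gives a path $P$ with $d(P)\le2(\mu(Q_o)-r(o))$ and $r_{\max}(P)\le r(o)$. It has cost at most $2\mu(Q_o)$, and it satisfies (a) by Lemma~\ref{lem:anc}. Adding these paths gives a partition $\cP$ that satisfies (a) and has total cost at most $(2+16\eps)\opt$.

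For (b), consider one path $P\in\cP$. Each active moat is a subpath, bounded on each side by a non-tight edge or by an end of $P$. Let the moat charge both sides at unit rate, so that the total charge is twice the value of the process on $P$. An edge $xz$ is charged only while it is not tight, at the rate at which $y_x+y_z$ increases. It therefore receives at most its length. Each of the two ends receives at most $r_{\max}(P)$. Hence
\[
2\Phi^-\le(1+\eps)\sum_{P\in\cP}\cost(P)\le(2+19\eps)\opt.\qedhere
\]
\end{proof}

\subsection{Tightness of the Ratio and the Running Time}\label{sec:tight}

Both lower bounds are known; we recall them for comparison.

For the ratio, \cite[Theorem~1.2 and Corollary~1.3]{MRTV26b} states the following. For all fixed $\eta\in(0,1)$ and $\gamma>0$, estimating the metric Steiner Tree cost within a factor $2-\eta$, with probability at least $2/3$, requires $\Omega(n^{3/2-\gamma})$ queries on instances with $\Theta(n)$ terminals. Pairing one terminal with all the others turns these into Steiner Forest instances with $k=\Theta(n)$. The earlier bound of $\widetilde\Omega(n+k^{6/5})$~\cite{CKT23} also rules out near-linear time.

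For the running time, take $k$ disjoint pairs with all distances equal to $1$. Moving one random terminal to a huge distance from all others increases $\opt$ by an arbitrary factor. An algorithm making $o(k)$ queries notices this with probability $o(1)$.

We leave open whether some ratio below $2$ can be achieved for Steiner Forest with $o(n^2)$ queries.

\section{Counting Active Moats in Near-Linear Time}\label{sec:local}

This section proves Theorem~\ref{thm:estimate}.

\subsection{Preliminaries}

We need two elementary facts about moat growing, and a way to compare two processes.

\begin{lemma}\label{lem:basic}
Consider moat growing on a graph $G$.
\begin{enumerate}[label=(\alph*)]
\item If $y_x(t)+y_z(t)\ge\dist_G(x,z)$, then $x$ and $z$ share a moat at time $t$.
\item If $G$ has $p$ vertices and edges in total and $j$ distinct lifetimes, then the moats at a given time can be computed in time $O(jp\log p)$.
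\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every edge $uv$ satisfies $|y_u-y_v|\le\ell(uv)$ at all times. Indeed, $y_u+y_v\le\ell(uv)$ up to the moment it becomes tight, and afterwards the two radii grow together. If a shortest path from $x$ to $z$ had a non-tight edge $uv$, we would get
\[
\dist_G(x,z)>\dist_G(x,u)+y_u+y_v+\dist_G(v,z)\ge y_x+y_z .
\]

(b) Split time into phases at the $j$ lifetimes. At the start of a phase, compute the active moats. Put the edges in a priority queue, keyed by the time at which they become tight at the current speeds. Store radii as linear functions of time, and maintain the moats as lists by merging the smaller into the larger. Within a phase, a vertex may start growing but cannot stop. So each key is updated at most twice, and the phase takes time $O(p\log p)$.
\end{proof}

The next lemma says that edges may be lengthened, provided that a nearby vertex lives long enough and slightly more time is allowed. The loss does not depend on how many edges are lengthened.

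\begin{lemma}[Comparison]\label{lem:compare}
Let $G$ have edge lengths $\ell$ and lifetimes $\rho$, and let $G'$ have lifetimes $\rho'$. Let $\tau>0$ and $\eta\ge0$. Suppose $\phi:V(G)\to V(G')$ and $\beta:V(G)\to[0,\tau]$ satisfy
\begin{align*}
\dist_{G'}(\phi(x),\phi(z))&\le\ell(xz)+\eta\beta(x)+\eta\beta(z)&&\text{for every edge $xz$ of $G$},\\
\rho'(\phi(x))&\ge(1+\eta)\max\{\min\{\rho(x),\tau\},\,\beta(x)\}&&\text{for every vertex $x$ of $G$}.
\end{align*}
Then $\phi$ maps each moat of $G$ at time $\tau$ into a single moat of $G'$ at time $(1+\eta)\tau$.
\end{lemma}
\begin{proof}
Let $y$ and $y'$ be the radii in the two processes. For a nonempty $M\subseteq V(G)$, put
\[
\beta_M=\max_{x\in M}\beta(x),\qquad f_M(t)=t+\eta\max\{t,\beta_M\}.
\]
Run the process on $G$ up to time $\tau$, starting from singletons and performing merges one at a time. We maintain the following invariant for every current set $M$ at the current time $t$:
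\begin{quote}
At time $f_M(t)$, the set $\phi(M)$ lies in one moat of $G'$, and $y'_{\phi(x)}(f_M(t))\ge y_x(t)+\eta\beta(x)$ for all $x\in M$.
\end{quote}
It holds initially, since $f_{\{x\}}(0)=\eta\beta(x)\le\rho'(\phi(x))$.

Suppose $M_1$ and $M_2$ merge into $M$ at time $t$ through a tight edge $xz$. We have $f_M(t)=\max\{f_{M_1}(t),f_{M_2}(t)\}$, so the radius bounds carry over. At time $f_M(t)$, the radii of $\phi(x)$ and $\phi(z)$ sum to at least $\ell(xz)+\eta\beta(x)+\eta\beta(z)$. By Lemma~\ref{lem:basic}(a), these two vertices share a moat, and hence so does all of $\phi(M)$.

Now consider an interval $(t_1,t_2)$ in which no merge occurs and no lifetime ends. If $M$ is inactive, its radii are constant and the invariant persists. Suppose $M$ is active. For each $t$ in the interval, the second hypothesis shows that $\phi(M)$ contains a vertex of lifetime at least $(1+\eta)\max\{t,\beta_M\}\ge f_M(t)$. So the moat containing $\phi(M)$ is active throughout $(f_M(t_1),f_M(t_2))$. The radii in $\phi(M)$ increase by $f_M(t_2)-f_M(t_1)\ge t_2-t_1$, as required.

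Finally, $f_M(\tau)=(1+\eta)\tau$ because $\beta_M\le\tau$.
\end{proof}

We refer to the case $\eta=0$, $\beta\equiv0$ as \emph{monotonicity}. The map $\phi$ need not be injective.

\subsection{Landmarks}

Computing all masses would be too slow, but we can sample according to them. Set
\[
\Gamma=L/\delta,\qquad K=100\,\Gamma L^3,\qquad D=\lceil10LK/\eps^4\rceil .
\]
Draw independent uniform numbers $U_x\in(0,1]$ for $x\in T$. For a scale $s$, let $\theta_s(x)=sU_x/\Gamma$. The \emph{landmarks} of scale $s$ are
\[
R_s=\{x\in T:\mu(x)\ge\theta_s(x)\}.
\]
Note that $R_s\subseteq R_{s'}$ for $s'\le s$. Define the \emph{witnesses} and the \emph{load} of $x$ by
\[
W_s(x)=\{z\prec x:d(x,z)<\theta_s(x)\},\qquad
\ld_s(x)=\frac{\mathbf 1[r(x)\ge\theta_s(x)]}{1+|W_s(x)|}.
\]
Then $x\in R_s$ if and only if $r(x)\ge\theta_s(x)$ and $W_s(x)=\emptyset$. In particular, landmarks have load $1$.

Independently, draw a uniformly random \emph{scan order} of $T$. All lists of terminals are kept in this order. Given a list of a ball $Y\supseteq B(x,s)$, we \emph{test} whether $x\in R_s$ as follows. Reject if $r(x)<\theta_s(x)$. Otherwise scan $Y$, reject at the first witness, and accept if there is none.

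\begin{lemma}\label{lem:good}
With probability at least $0.98$, the following hold for all scales $s$ and terminals $x$.
\begin{enumerate}[label=\textup{(G\arabic*)},leftmargin=3em]
\item If $x$ is $s$-dense, then $R_s\cap B(x,s)\neq\emptyset$.
\item If $s\le r(x)$, then $R_s\cap B(x,s)$ contains a terminal of lifetime at least $r(x)$.
\item For every ball $Y\supseteq B(x,s)$, the test of $x$ scans at most $4L|Y|\ld_s(x)$ entries.
\item $\sum_{s'}s'\cdot\ld_{s'}(T)\le K\cdot\opt$, where the sum is over all scales.
\end{enumerate}
\end{lemma}
\begin{proof}
The terminals $z$ belong to $R_s$ independently, with probabilities $\min\{1,\Gamma\mu(z)/s\}$. So a fixed set of mass at least $\delta s$ misses $R_s$ with probability at most $e^{-\Gamma\delta}=e^{-L}$. For (G1), apply this to $B(x,s)$. For (G2), apply it to the ancestors of $x$ in $B(x,s)$, using Lemma~\ref{lem:anc}.

For (G3), condition on the numbers $U_z$. The bound is immediate if $r(x)<\theta_s(x)$ or $W_s(x)=\emptyset$. Otherwise, except with probability $e^{-L}$, a witness appears among the first $\lceil L|Y|/|W_s(x)|\rceil\le4L|Y|\ld_s(x)$ entries. In total, (G1)--(G3) fail with probability at most $(2N+N^3)Le^{-L}<0.01$.

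For (G4), define
\[
\psi(\theta)=\sum_{x\in A_\theta}\frac1{1+|\{z\prec x:d(x,z)<\theta\}|}.
\]
A path $P\in\cP_0$ that meets $A_\theta$ can be cut into at most $d(P)/\theta+1\le\cost(P)/\theta$ pieces of diameter less than $\theta$. The $j$-th terminal of a piece in the order $\prec$ contributes at most $1/j$ to $\psi(\theta)$. Lemma~\ref{lem:paths} therefore gives $\psi(\theta)\le3(1+\ln N)\opt/\theta\le L\cdot\opt/\theta$. Also $\psi\le N$ everywhere, and $\psi(\theta)=0$ for $\theta>N/\eps$. Hence
\[
\mathbb E[s\cdot\ld_s(T)]=\Gamma\int_0^{s/\Gamma}\psi(\theta)\,d\theta
\le\Gamma\big(N+L\ln(N/\eps)\,\opt\big)\le\Gamma L^2\,\opt .
\]
Summing over scales and applying Markov's inequality shows that (G4) fails with probability at most $0.01$.
\end{proof}

From now on, fix the numbers $U_x$ and the scan order, and assume (G1)--(G4). The three algorithms below are then deterministic.

\begin{algo}[$\List(Z,Y,s)$]
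Here $Y$ is a ball containing $B(x,s)$ for all $x\in Z$. Test each $x\in Z$ for membership in $R_s$ using $Y$. If more than $D$ landmarks are found, or more than $4LD|Y|$ entries are scanned in total, stop and report \emph{overflow}. Otherwise return $R_s\cap Z$.
\end{algo}

A call takes time $O(LD|Y|)$. By (G3), and since landmarks have load $1$,
\begin{equation}\label{eq:overflow}
\List(Z,Y,s)\text{ overflows}\quad\Longrightarrow\quad\ld_s(Z)>D .
\end{equation}

\subsection{A local spanner}

We next build a sparse graph that captures the distances from the dense points near one landmark. It adapts the hierarchical-net spanners for doubling metrics (see, e.g.,~\cite{HM06}), with landmarks in place of net points. Wherever a search overflows, we contract a ball instead of refining it.

Let $\Lambda=3/\eps$. A \emph{true edge} is an edge $xz$ between terminals that has length $d(x,z)$.

\begin{algo}[$\Spanner(c,s)$, for $c\in R_s$]
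Start with vertex set $T$ and lifetimes $r$. Join $c$ to all other terminals by true edges. Set $C_s=\{c\}$, set $C_\sigma=\emptyset$ for $\sigma<s$, and compute $B(c,3\Lambda s)$. For $\sigma=s,s/4,s/16,\dots$, as long as $\sigma\ge1$, process each \emph{center} $u\in C_\sigma$ as follows.
\begin{enumerate}
\item Call $\List(B(u,2\Lambda\sigma),B(u,3\Lambda\sigma),\sigma/4)$.
\item If it overflows, create an \emph{auxiliary vertex} of lifetime $0$, and join it to all of $B(u,\Lambda\sigma)$ by edges of length $0$.
\item Otherwise, add each $u'\in R_{\sigma/4}\cap B(u,2\sigma)$ to $C_{\sigma/4}$. For each such $u'$, extract its ball $B(u',3\Lambda\sigma/4)$ from the list $B(u,\Lambda\sigma)$, and join $u'$ to the other terminals of its ball by true edges.
\end{enumerate}
\end{algo}

The extraction in Step~3 is valid because $2\sigma+3\Lambda\sigma/4\le\Lambda\sigma$.

\begin{lemma}\label{lem:spanner}
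$\Spanner(c,s)$ runs in time $\tO(N)$. If $x\in B(c,s)$ is $\sigma$-dense for every scale $\sigma\le s$, then the resulting graph $G$ satisfies $\dist_G(x,z)\le(1+\eps)d(x,z)$ for all $z\in T$.
\end{lemma}
\begin{proof}
Call a center \emph{light} if its call does not overflow. Fix $\sigma\ge1$ and $z\in T$, and consider the light centers $u\in C_\sigma$ with $z\in B(u,\Lambda\sigma)$. If $u_0$ is one of them, they all belong to $R_{\sigma/4}\cap B(u_0,2\Lambda\sigma)$, because $C_\sigma\subseteq R_\sigma\subseteq R_{\sigma/4}$. So there are at most $D$ of them.

It follows that the balls $B(u,\Lambda\sigma)$ of light centers have total size at most $DN$. Each is scanned at most $D$ times in Step~3. Thus the balls stored at the next scale are computed in time $O(D^2N)$ and have total size at most $D^2N$. Each scale therefore takes time $O(LD^3N)$.

For the distance bound, we descend through the scales. We maintain a center $u\in C_\sigma$ with $d(u,x)\le\sigma$ such that each of $x,z$ equals $u$ or is joined to $u$ by a true edge. We start with $u=c$ and $\sigma=s$.

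If $\sigma<1$, then $u=x$ and we are done. If $2\sigma\le\eps d(x,z)$, then the walk through $u$ has length at most $d(x,z)+2\sigma$, and we are done. Otherwise $\sigma\ge1$ and $d(x,z)<2\sigma/\eps$, so $x,z\in B(u,\Lambda\sigma)$. If $u$ is not light, then $\dist_G(x,z)=0$. If $u$ is light, (G1) gives a landmark $u'\in R_{\sigma/4}\cap B(x,\sigma/4)$. It lies in $B(u,2\sigma)$, so it enters $C_{\sigma/4}$. Both $x$ and $z$ are within distance $\sigma/4+2\sigma/\eps\le3\Lambda\sigma/4$ of $u'$, and we continue with $u'$.
\end{proof}

\subsection{Single-sample algorithm}

For $0\le i\le I$, let $\sigma_i$ be the scale in $(\eps^3\tau_i/4,\ \eps^3\tau_i]$, and let
\[
X_i=R_{\sigma_i}\cap A_{\tau_i}.
\]
The terminals of $X_i$ represent the active moats at time $\tau_i$. Given one of them, the following procedure looks for the other representatives of its moat.

\begin{algo}[$\Explore(v,i)$, for $v\in X_i$]
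Write $\tau=\tau_i$ and $s=\sigma_i$. Set $C=\{v\}$ and repeat the following round.
\begin{enumerate}
\item Let $G$ be the union of the graphs $\Spanner(c,s)$ for $c\in C$. They share the vertex set $T$ and have separate auxiliary vertices.
\item For each $c\in C$ and each multiple $\lambda$ of $s$ in $[0,2\tau]$, form $G_{c,\lambda}$ by adding one \emph{probe vertex} to $G$. It has lifetime $\tau$ and is joined to all of $B(c,s)$ by edges of length $\lambda$. Say that $(c,\lambda)$ \emph{succeeds} if the probe and $v$ share a moat of $G_{c,\lambda}$ at time $\tau$.
\item Let $Z$ be the union of the balls $B(c,\lambda+3s)$ over all successful pairs. Call $\List(Z,T,s)$. If it overflows, return $0$.
\item If $R_s\cap Z\ne C$, set $C=R_s\cap Z$ and start the next round. Otherwise return $1/|M\cap C\cap A_\tau|$, where $M$ is the moat of $v$ in $G$ at time $\tau$.
\end{enumerate}
\end{algo}

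\begin{lemma}\label{lem:time}
$\Explore(v,i)$ returns a number in $[0,1]$ in time $\tO(N)$.
\end{lemma}
\begin{proof}
The pair $(v,0)$ always succeeds, so $C\subseteq R_s\cap Z$ in the first round. When $C$ grows, so does $G$, and by monotonicity every successful pair remains successful. By induction, $Z$ never shrinks and $C$ grows strictly from round to round. Since $|C|\le D$, there are at most $D$ rounds.

A round makes $O(D/\eps^3)$ simulations. Each is on a graph of size $\tO(N)$ with at most $I+2$ distinct lifetimes, so Lemma~\ref{lem:basic}(b) gives the time bound. The set counted in Step~4 contains $v$.
\end{proof}

Our substitute for the number of active moats at time $\tau_i$ is
\[
\tilde a_i=\sum_{v\in X_i}\Explore(v,i),
\]
with $\tilde a_i=0$ for $i>I$. We first compare it with the lower process.

\begin{lemma}\label{lem:complete}
For $0\le i\le I$, we have $\tilde a_i\le a^-(\tau_i)$.
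\end{lemma}
\begin{proof}
Write $\tau=\tau_i$ and $s=\sigma_i$. Let $v\in X_i$, and let $M^-$ be its moat in the lower process at time $\tau$. This moat is active, so it suffices to prove $\Explore(v,i)\le1/|M^-\cap X_i|$. Assume that the returned value is not $0$, and let $C,G,Z,M$ be as in the last round. Thus $C=R_s\cap Z$.

The moat $M^-$ is a subpath of some $P\in\cP$ with $r_{\max}(P)\ge\tau\ge s$. By Lemma~\ref{lem:lower}(a), its terminals are dense at every scale up to $s$. Let $v=x_0,x_1,x_2,\dots$ be the terminals of $M^-$ in one of the two directions from $v$. We show by induction on $j$ that
\begin{equation}\label{eq:found}
B(x_j,s)\subseteq Z .
\end{equation}
Whenever \eqref{eq:found} holds, (G1) gives a point of $C$ within distance $s$ of $x_j$. Lemma~\ref{lem:spanner} then gives
\begin{equation}\label{eq:stretch}
\dist_G(x_j,z)\le(1+\eps)d(x_j,z)\qquad\text{for all }z\in T.
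\end{equation}

The case $j=0$ holds because $(v,0)$ succeeds. For $j\ge1$, choose $c\in C$ with $d(c,x_{j-1})\le s$. Let $\lambda$ be $d(x_{j-1},x_j)$ rounded down to a multiple of $s$. The edge $x_{j-1}x_j$ is tight in the lower process at time $\tau$, so $\lambda\le2\tau$. Map $P$ into $G_{c,\lambda}$ as follows:
\begin{itemize}
\item $x_0,\dots,x_{j-1}$ go to themselves;
\item $x_j$ and all terminals of $P$ beyond it go to the probe;
\item all terminals of $P$ on the other side of $v$ go to $v$.
\end{itemize}
By \eqref{eq:stretch} and the choice of $\lambda$, the endpoints of each edge $e$ of $P$ are mapped to vertices at distance at most $(1+\eps)d(e)$. Both $v$ and the probe have lifetime at least $\tau$. So monotonicity applies, and $(c,\lambda)$ succeeds. Since $d(c,x_j)\le\lambda+2s$, this proves \eqref{eq:found}.

Now let $x_j\in X_i$. By \eqref{eq:found}, $x_j\in C$. Use the same map, but into $G$ and with $x_j$ itself in place of the probe. As $r(x_j)\ge\tau$, \eqref{eq:stretch} and monotonicity give $x_j\in M$. Doing this in both directions from $v$ yields $M^-\cap X_i\subseteq M\cap C\cap A_\tau$.
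\end{proof}

\paragraph{Hubs and the upper process.}
For a scale $s$, let $\mathcal Z_s$ be the family of all sets $Z$ on which a call $\List(Z,\cdot,s)$ overflows during $\Explore(v,i)$, for any $i$ and any $v\in X_i$. The sets arising inside $\Spanner$ are balls, and each exploration contributes at most one further set. Hence $|\mathcal Z_s|\le N^2+N(I+1)<e^L$.

There is a set $H_s\subseteq T$ that meets every member of $\mathcal Z_s$ and satisfies
\[
|H_s|\le2L\ld_s(T)/D .
\]
If $\mathcal Z_s$ is empty, take $H_s=\emptyset$. Otherwise $\ld_s(T)>D$ by \eqref{eq:overflow}. Draw $\lceil L\ld_s(T)/D\rceil$ terminals independently, with probabilities proportional to their loads. By \eqref{eq:overflow}, each member of $\mathcal Z_s$ is missed with probability at most $e^{-L}$, so some outcome meets them all.

The elements of $H_s$ are the \emph{hubs} of scale $s$, and their \emph{deadline} is $5s/\eps^3$. Define
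\[
r^+(x)=\max\Big(\{(1+\eps)r(x)\}\cup\{5s/\eps^3:x\in H_s\}\Big).
\]
The \emph{upper process} is moat growing on the complete graph $(T,d)$ with lifetimes $r^+$. Let $a^+(t)$ be its number of active moats. Let $h(t)=\sum_{s:\,5s/\eps^3\ge t}|H_s|$ count the hubs with deadline at least $t$. By (G4) and the choice of $D$,
\begin{equation}\label{eq:hubs}
\int_0^\infty h(t)\,dt=\sum_s\frac{5s}{\eps^3}|H_s|\le\frac{10LK}{\eps^3D}\,\opt\le\eps\,\opt .
\end{equation}

\begin{lemma}\label{lem:sound}
For every $i\ge0$, we have $\tilde a_i\ge a^+(\tau_{i+1})-h(\tau_{i+1})$.
\end{lemma}
\begin{proof}
Let $M^+$ be an active moat of the upper process at time $\tau_{i+1}$ that contains no hub with deadline at least $\tau_{i+1}$. There are at least $a^+(\tau_{i+1})-h(\tau_{i+1})$ such moats. We show that each contributes at least $1$ to $\tilde a_i$.

Since $M^+$ is active, it contains a terminal $x$ with $r(x)\ge\tau_i$. In particular $i\le I$. Write $\tau=\tau_i$ and $s=\sigma_i$. By (G2), some terminal of $X_i$ lies in $B(x,s)$. The radius of $x$ is $\tau_{i+1}\ge s$, so that terminal is in $M^+$. Thus $M^+\cap X_i\ne\emptyset$, and it suffices to prove
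\[
\Explore(v,i)\ge1/|M^+\cap X_i|\qquad\text{for every }v\in M^+\cap X_i.
\]

Let $G$ be the graph in the last round of $\Explore(v,i)$. We define $\phi$ and $\beta$ so that Lemma~\ref{lem:compare} applies, with $\eta=\eps$, from $G$ to the upper process.

For a terminal $z$, put $\phi(z)=z$ and $\beta(z)=0$. The hypotheses then hold for terminals and true edges.

Consider an auxiliary vertex created for a center $u$ at scale $\sigma\le s$. Then $B(u,2\Lambda\sigma)\in\mathcal Z_{\sigma/4}$. Map the vertex to a hub in $H_{\sigma/4}\cap B(u,2\Lambda\sigma)$, and give it $\beta=9\sigma/\eps^2\le\tau$. Its neighbors are within distance $3\Lambda\sigma=\eps\beta$ of this hub. The deadline of the hub is $5\sigma/(4\eps^3)\ge(1+\eps)\beta$. So all hypotheses hold.

Suppose that the exploration returns $0$. Then $Z\in\mathcal Z_s$, so some hub $z\in H_s$ lies in $B(c,\lambda+3s)$ for a successful pair $(c,\lambda)$. Extend $\phi$ to $G_{c,\lambda}$ by mapping the probe to $z$, with $\beta=\tau$. The neighbors of the probe are within distance $\lambda+4s\le\lambda+\eps\tau$ of $z$. The deadline of $z$ is $5s/\eps^3>5\tau/4\ge\tau_{i+1}$. So Lemma~\ref{lem:compare} applies to $G_{c,\lambda}$ and gives $z\in M^+$. This contradicts the choice of $M^+$.

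The exploration therefore returns in Step~4. Lemma~\ref{lem:compare}, applied to $G$, gives $M\cap T\subseteq M^+$. Hence $M\cap C\cap A_\tau\subseteq M^+\cap X_i$, as needed.
\end{proof}

\subsection{Algorithm to estimate the total growth}

Let $\Delta_i=\tau_i-\tau_{i-1}$, so that $\Delta_{i+1}=(1+\eps)\Delta_i$. The quantity we estimate is
\[
S=\sum_{i=0}^I\Delta_i\,\tilde a_i .
\]

\begin{lemma}\label{lem:sandwich}
We have $(1-2\eps)\Phi(r^+)-2\eps\,\opt\le S\le\Phi^-$. In particular, $\opt/3\le S\le2\,\opt$.
\end{lemma}
\begin{proof}
The functions $a^-$, $a^+$ and $h$ are non-increasing. Lemma~\ref{lem:complete} therefore gives $S\le\sum_i\Delta_ia^-(\tau_i)\le\Phi^-$. By Lemma~\ref{lem:sound}, \eqref{eq:opt} and \eqref{eq:hubs},
\begin{align*}
\Phi(r^+)&\le N\tau_1+\sum_{i\ge0}\Delta_{i+2}\,a^+(\tau_{i+1})\\
&\le N\tau_1+(1+\eps)^2S+(1+\eps)\sum_{i\ge0}\Delta_{i+1}h(\tau_{i+1})\\
&\le(1+\eps)^2S+2\eps\,\opt .
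\end{align*}
This gives the first claim. The second follows from Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
Draw the numbers $U_x$ and the scan order, and put $\kappa=100L/\eps^2$. Try the guesses $g=N^2/\eps,\ N^2/(2\eps),\ N^2/(4\eps),\dots$ as long as $g\ge1$. There are at most $L$ of them. For each guess, do the following with fresh randomness.
\begin{enumerate}
\item For every $0\le i\le I$ and $v\in A_{\tau_i}$, select the pair $(v,i)$ independently with probability $q_i=\min\{1,\kappa\Delta_i/g\}$.
\item For each selected pair, test whether $v\in R_{\sigma_i}$, using $Y=T$. Let $S_g$ be the sum of $\Delta_i\cdot\Explore(v,i)/q_i$ over the pairs that pass.
\item If $S_g\ge2g$, stop and return $\widehat S=S_g$.
\end{enumerate}
If no guess is accepted, return $0$. In the analysis, we condition on initial randomness satisfying (G1)--(G4).

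\emph{Accuracy.} We have $\mathbb E[S_g]=S$. The terms with $q_i=1$ are deterministic. The others are independent and lie in $[0,g/\kappa]$, so $\operatorname{Var}(S_g)\le Sg/\kappa$. By Chebyshev's inequality and a union bound, with probability at least $0.99$ all guesses satisfy
\[
|S_g-S|\le\eps\max\{g,S\}.
\]
Assume this. A guess $g>S$ is not accepted, since $S_g\le(1+\eps)g$. Hence any accepted guess gives $|\widehat S-S|\le\eps S$. By Lemma~\ref{lem:sandwich}, this implies the inequalities of the theorem. Moreover, by \eqref{eq:opt} and Lemma~\ref{lem:sandwich}, some guess lies in $(S/6,S/3]$, and it is accepted if it is reached. So the algorithm stops having tried only guesses $g\ge\opt/18$.

\emph{Running time.} Selecting the pairs takes time $\tO(N)$. By (G3) and Lemma~\ref{lem:time}, and since landmarks have load $1$, a selected pair $(v,i)$ takes time $O(1)+\tO(N)\cdot\ld_{\sigma_i}(v)$. By (G4) and $\Delta_i\le4\sigma_i/\eps^3$, the expected time for a guess $g$ is at most
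\[
\tO(N)+\tO(N)\sum_{i=0}^I\frac{\kappa\Delta_i}{g}\cdot\frac{K\cdot\opt}{\sigma_i}
=\tO(N)\Big(1+\frac{\opt}{g}\Big).
\]
The guesses $g\ge\opt/18$ thus take expected time $\tO(N)$ in total, a bound that depends only on $N$ and $\eps$. We abort the run and return $0$ if it exceeds $100$ times this bound. This makes the time bound unconditional and, by Markov's inequality, adds at most $0.01$ to the failure probability. Together with Lemma~\ref{lem:good}, the run fails with probability at most $0.02+0.01+0.01<0.1$.
\end{proof}

\end{document}
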